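# The critical boundary between convergence and divergence of Adam

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a fixed class of smooth stochastic problems, Adam is known to converge when $\beta_2$ is close enough to 1, and it can diverge when $\beta_2$ is small. We locate the transition, including its leading constant as $\beta_2\to1$, uniformly in the dimension, the batch size and $\beta_1\in[0,\beta_2]$. Under the strong growth condition, Adam converges almost surely from every starting point on one side of the boundary. On the other side there are smooth finite sums on which the loss tends to infinity. Without interpolation, we determine the worst-case limiting gradient norm, again with its sharp constant. The main tool is an exact identity that expresses the Adam vector field as a rescaled trimmed mean of the stochastic gradient.

## 1. Setting and previous results

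Let $R\in C^1(\mathbb R^d)$ be bounded below. Let $G(\theta,U)$ be a jointly measurable stochastic gradient such that, for some $\Lambda<\infty$ and all $\theta,\theta'$,
$$
\mathbb E\,G(\theta,U)=\nabla R(\theta),\qquad \mathbb E|G(\theta,U)-G(\theta',U)|^2\le\Lambda^2|\theta-\theta'|^2, \tag{1}
$$
$$
\mathbb E|G(\theta,U)-\nabla R(\theta)|^2\le B|\nabla R(\theta)|^2+\sigma_0^2. \tag{2}
$$
Call this class of problems $\mathcal P(d,B,\sigma_0)$. The case $B=0$ is bounded variance. The case $\sigma_0=0$ is the strong growth condition, the usual model of overparametrized learning. A problem is a *finite sum* if $U$ is uniform on a finite set and each $G(\cdot,u)$ is a gradient.

Let $Y_n$ be the average of $M$ fresh independent stochastic gradients at $\theta_{n-1}$. Adam [1] starts from $\theta_0\in\mathbb R^d$ and $m_0=v_0=0$, and sets, coordinatewise,
$$
m_n=\beta_1m_{n-1}+(1-\beta_1)Y_n,\qquad v_n=\beta_2v_{n-1}+(1-\beta_2)Y_n^2,
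$$
$$
\theta_n=\theta_{n-1}-\gamma_nu_n,\qquad u_n=\frac{m_n/(1-\beta_1^n)}{\sqrt{v_n/(1-\beta_2^n)}+\epsilon}.
$$
Throughout, $\epsilon>0$, and the step sizes are positive and nonincreasing, with $\sum\gamma_n=\infty$ and $\gamma_n\log n\to0$. This includes $\gamma_n=cn^{-a}$ for every $a\in(0,1]$.

**The phase transition.** Reddi, Kale and Kumar [2] showed that for any $\beta_1<\sqrt{\beta_2}$ Adam fails on some problem. Shi, Li, Hong and Sun [3] proved that RMSprop converges for large $\beta_2$ and conjectured a critical threshold.

Zhang et al. [4, 5] established a phase transition for Adam on finite sums satisfying (1)–(2). They prove convergence, up to a neighborhood if $\sigma_0>0$, when $\beta_2$ exceeds a threshold that increases with the number of summands. They also exhibit a region of divergence. These two regions do not locate the boundary. Under a stronger, coordinatewise form of (2), Wang et al. [6] obtain guarantees when $(1+B/M)(1-\beta_2)$ is small compared with $1-\beta_1$.

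**The Adam vector field.** Dereich and Jentzen [7] introduced the Adam vector field. Dereich, Jentzen and Kassing [8] proved that Adam tracks its flow and can converge only to its zeros. In the overparametrized case they showed that $R$ is a Lyapunov function near the minimizers, under a condition on the batch size. They deduced convergence for bounded trajectories that visit this neighborhood infinitely often.

**The error at fixed $\beta_2$.** For uniformly bounded stochastic gradients, the bound of Défossez et al. [9] on the squared gradient norm has a nonvanishing term of order $d\sqrt{1-\beta_2}$. Smaller errors are known under additional structure, such as strong convexity with bounded data [10] or, for RMSprop, a Polyak–Łojasiewicz inequality with bounded nondegenerate noise [11].

## 2. Results

Write
$$
\alpha=\beta_1,\qquad\beta=\beta_2,\qquad h=1-\beta,\qquad L=\log(1/h),\qquad\delta=\sqrt{\beta^{-1/2}-1}.
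$$
Note that $\delta^2\sim h/2$ as $\beta\to1$. For $d\ge2$ put $Q=\dfrac{2eL}{(d-1)h}$. Define the **critical noise ratio**
$$
s_*=\begin{cases}2/h,&d=1,\\ 2\sqrt Q-1,&d\ge2,\ Q\ge1,\\ Q,&d\ge2,\ Q\le1.\end{cases}
$$

**Theorem 1.** For every $\eta\in(0,1)$ there is $\beta(\eta)<1$ with the following property. Let $\beta(\eta)\le\beta_2<1$ and $0\le\beta_1\le\beta_2$. Let $d,M,B,\sigma_0,\epsilon$ and the step sizes be arbitrary, and put $s_\pm=(1\pm\eta)s_*$.

**(a) Convergence.** If $B<Ms_-$, then for every problem in $\mathcal P(d,B,\sigma_0)$ and every $\theta_0$,
$$
\liminf_{n\to\infty}|\nabla R(\theta_n)|^2\le\frac{\sigma_0^2}{Ms_--B}\qquad\text{almost surely.}
$$
If in addition $\sigma_0=0$, then almost surely $\nabla R(\theta_n)\to0$ and $R(\theta_n)$ converges, and
$$
\sum_n\gamma_n\,\mathbb E\min\{|\nabla R(\theta_{n-1})|,\,|\nabla R(\theta_{n-1})|^2\}<\infty. \tag{3}
$$

**(b) Divergence.** If $B\ge Ms_+$, there are a finite sum in $\mathcal P(d,B,0)$ and a starting point such that, with probability at least $1-\eta$, $R(\theta_n)\to+\infty$ and $|\nabla R(\theta_n)|$ is a positive constant.

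**(c) Sharpness of the error.** Suppose $B<Ms_+$ and $\sigma_0/\epsilon$ is large enough, depending on the other parameters. Then there are a finite sum in $\mathcal P(d,B,\sigma_0)$ and a starting point such that, with probability at least $1-\eta$, $R(\theta_n)\to+\infty$ and
$$
|\nabla R(\theta_n)|^2=\frac{\sigma_0^2}{Ms_+-B}\qquad\text{for all }n.
$$

Part (a) assumes no bound on the iterates or the gradients, and no moments beyond the second. To leading order, the boundary does not depend on $\beta_1$.

To solve for $\beta_2$, define
$$
\Gamma(s)=\max\{(1+s_1)s_2:\ s_1,s_2\ge0,\ s_1+s_2=s\}=\begin{cases}s,&s\le1,\\(1+s)^2/4,&s\ge1.\end{cases}
$$
This function is increasing and convex, with $\Gamma(0)=0$. For $d\ge2$ we have $\Gamma(s_*)=Q$, and hence
$$
\Gamma(s_-)\le(1-\eta)Q,\qquad\Gamma(s_+)\ge(1+\eta)Q,\qquad s_*\le2\sqrt{2eL/h}. \tag{4}
$$
With $D=(d-1)\Gamma(B/M)$, Theorem 1 gives the following asymptotic equivalents.

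| | Critical value of $1-\beta_2$ | Worst-case lower limit of the gradient norm |
|---|---|---|
| $d=1$ | $2M/B$ | $\dfrac{\sigma_0}{\sqrt M}\Big(\dfrac h2\Big)^{1/2}$ |
| $d\ge2$ | $\dfrac{2e\log D}{D}$ | $\dfrac{\sigma_0}{\sqrt M}\Big(\dfrac{(d-1)h}{8e\log(1/h)}\Big)^{1/4}$ |

The critical values refer to the limits $B/M\to\infty$ and $D\to\infty$, respectively. The last column refers to $B=0$, fixed $d$ and $\beta_2\to1$, with the worst case also taken over $\epsilon$.

There is also an explicit sufficient condition for every $\beta_2$.

**Theorem 2.** Let $0<\beta_2<1$.

(i) Let $\beta_1\le\beta_2$, and let $\kappa\le\delta$ be the constant in Lemma 5. Put
$$
\Delta(s)=\begin{cases}1-\delta\sqrt s,&d=1,\\ 1-\delta\sqrt s-\delta^2s/4-\kappa\sqrt{(d-1)\Gamma(s)},&d\ge2.\end{cases}
$$
If $\Delta(s)>0$, then Theorem 1(a) holds with $s$ in place of $s_-$.

(ii) Let $\beta_1<\sqrt{\beta_2}$, and replace (2) by $\operatorname{Var}G_i(\theta,U)\le B(\partial_iR(\theta))^2$ for all $i$ and $\theta$. In any dimension, the conclusions of Theorem 1(a) for $\sigma_0=0$ hold whenever
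$$
\frac BM<\frac{\sqrt{\beta_2}}{1-\sqrt{\beta_2}}.
$$

The case $d=1$ of Theorem 1(b) shows that (ii) is asymptotically sharp. At the default values $(0.9,0.999)$, part (ii) gives convergence for $B/M\le1998$, while Section 6 gives divergence for $B/M\ge4000$.

For an application to overparametrized learning, suppose the sample losses are nonnegative and $\Lambda$-smooth, and $|\nabla R|^2\ge2\mu R$ with $\mu>0$. Then $\mathbb E|G|^2\le2\Lambda R\le(\Lambda/\mu)|\nabla R|^2$, as observed in [12]. So $R(\theta_n)\to0$ almost surely from every starting point whenever $\Lambda/\mu-1<Ms_-$.

Below, $o(1)$ refers to $\beta\to1$ with $\eta$ fixed. It is uniform in all other parameters.

## 3. The stationary update

Let $X$ be a real random variable with mean $\mu$ and variance $\sigma^2<\infty$, and let $X_0,X_1,\dots$ be independent copies. Put
$$
a_k=(1-\alpha)\alpha^k,\qquad b_k=h\beta^k,\qquad m=\sum_{k\ge0}a_kX_k,\qquad v=\sum_{k\ge0}b_kX_k^2,
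$$
$$
F_\epsilon(X)=\mathbb E\,\frac m{\sqrt v+\epsilon}.
$$
For random vectors, apply $F_\epsilon$ coordinatewise. If $X$ is the mini-batch gradient at $\theta$, then $-F_\epsilon(X)$ is the Adam vector field of [7, 8].

For $\alpha<\sqrt\beta$, the inequality $|X_k|\le\sqrt{v/b_k}$ gives
$$
|m|\le c_0\sqrt v,\qquad c_0=\sum_k\frac{a_k}{\sqrt{b_k}}=\frac{1-\alpha}{\sqrt h\,(1-\alpha/\sqrt\beta)}. \tag{5}
$$
The constant $c_0$ increases with $\alpha$, so $c_0\le2/\sqrt h$ when $\alpha\le\beta$. By dominated convergence, $F_\epsilon(X)\to F_0(X)$ as $\epsilon\to0$, with the convention $0/0=0$. Also, $F_\epsilon$ is odd, and $F_\epsilon(tX)=F_{\epsilon/t}(X)$ for $t>0$.

**Lemma 3 (trimmed-mean identity).** Let $\psi:[0,\infty)\to(0,\infty)$ be nonincreasing, with $\psi(\beta t)\le\beta^{-1/2}\psi(t)$. There is a function $w$ with $0\le w\le\beta^{-1/2}$ and $\mathbb Ew(X)=1$ such that
$$
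\mathbb E[m\psi(v)]=\mathbb E[\psi(v)]\,\tilde\mu,\qquad\tilde\mu=\mathbb E[Xw(X)].
$$
Moreover, with $q=1-\sqrt\beta$ and any $T\in\mathbb R$,
$$
|\tilde\mu-\mu|\le\delta\sigma,\qquad\sqrt\beta\,\tilde\mu\ge\mu-qT-\mathbb E(X-T)_+. \tag{6}
$$

Thus $\tilde\mu$ is the mean of $X$ after a fraction $1-\sqrt{\beta_2}$ of its probability mass has been discarded. This fraction does not depend on $\beta_1$.

*Proof.* Let $v^{(k)}=v-b_kX_k^2$, which is independent of $X_k$. Define
$$
w(x)=\frac{\sum_ka_k\,\mathbb E\psi(v^{(k)}+b_kx^2)}{\mathbb E\psi(v)}.
$$
Independence gives both the identity and $\mathbb Ew(X)=1$.

Now delete $X_k$ from the sequence and close the gap. The resulting variable
$$
v'=\sum_{j<k}b_jX_j^2+\sum_{j>k}b_{j-1}X_j^2
$$
has the same law as $v$, and $v^{(k)}\ge\beta v'$. Hence $\mathbb E\psi(v^{(k)})\le\beta^{-1/2}\mathbb E\psi(v)$, which gives $w\le\beta^{-1/2}$.

It follows that $\operatorname{Var}w(X)\le\beta^{-1/2}-1=\delta^2$. Cauchy–Schwarz gives the first part of (6).

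For the second part, $\omega=1-\sqrt\beta\,w(X)$ takes values in $[0,1]$ and has mean $q$. Therefore
$$
\mu-\sqrt\beta\,\tilde\mu=\mathbb E[X\omega]\le qT+\mathbb E(X-T)_+.\qquad\square
$$

The last step is the standard bound for conditional value-at-risk [13].

Take $\psi(t)=1/(\sqrt t+\epsilon)$. By Jensen's inequality, $1/(\sqrt{\mu^2+\sigma^2}+\epsilon)\le\mathbb E\psi(v)\le1/\epsilon$. Lemma 3 then gives
$$
\mu F_\epsilon(X)\ge\frac{|\mu|(|\mu|-\delta\sigma)}{\sqrt{\mu^2+\sigma^2}+\epsilon}\quad\text{if }|\mu|\ge\delta\sigma,\qquad\quad\mu F_\epsilon(X)\ge-\frac{\delta^2\sigma^2}{4\epsilon}\quad\text{always.} \tag{7}
$$
When $|\mu|<\delta\sigma$, we also need a bound that does not depend on $\epsilon$.

**Lemma 4.** Let $\alpha\le\beta$, $\mu\ge0$ and $\epsilon\ge0$. Then $|F_\epsilon(X)|\le1$, and for every $V>0$,
$$
-\frac{\delta\sigma}{\sqrt V}-\mathbb P(v<V)\le F_\epsilon(X)\le\frac{\mu+\delta\sigma}{\sqrt V}+\mathbb P(v<V). \tag{8}
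$$

*Proof.* For $\xi>0$, let $\chi(t)=\mathbf 1_{\{t<V\}}/(t+\xi)$ and $p_k=\mathbb E[X_k^2\chi(v)]$.

For $j<k$, let $\hat v$ be obtained from $v$ by exchanging $X_j$ and $X_k$. Then $v-\hat v=(b_j-b_k)(X_j^2-X_k^2)$. Since $\chi$ is nonincreasing,
$$
2(p_j-p_k)=\mathbb E\big[(X_j^2-X_k^2)(\chi(v)-\chi(\hat v))\big]\le0.
$$
So $(p_k)$ is nondecreasing. The probability weights $(a_k)$ and $(b_k)$ have tails $\alpha^k\le\beta^k$. Using $m^2\le\sum a_kX_k^2$, we obtain
$$
\mathbb E[m^2\chi(v)]\le\sum_ka_kp_k\le\sum_kb_kp_k=\mathbb E[v\chi(v)]\le\mathbb P(v<V).
$$
Let $\xi\downarrow0$ and apply Cauchy–Schwarz:
$$
\mathbb E\Big[\frac{|m|}{\sqrt v}\mathbf 1_{\{v<V\}}\Big]\le\mathbb P(v<V). \tag{9}
$$
Letting $V\to\infty$ gives $|F_\epsilon|\le1$.

For $\epsilon>0$, apply Lemma 3 to $\psi(t)=\min\{1/(\sqrt t+\epsilon),V^{-1/2}\}$. It shows that $\mathbb E[m\psi(v)]$ lies between $-\delta\sigma/\sqrt V$ and $(\mu+\delta\sigma)/\sqrt V$. The difference $1/(\sqrt t+\epsilon)-\psi(t)$ lies between $0$ and $t^{-1/2}\mathbf 1_{\{t<V\}}$, so (9) proves (8). The case $\epsilon=0$ follows by taking a limit. $\square$

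The next lemma bounds how fast one coordinate can increase the loss. A drift of the wrong sign requires large outliers. If these occur too often, they keep $v$ large and the drift is slow.

**Lemma 5.** Let $\kappa=\kappa(\beta)$ be the smallest nonnegative constant such that $\mu F_\epsilon(X)\ge-\kappa\sigma$ for all $X$, all $\epsilon>0$ and all $\alpha\le\beta$. Then
$$
\kappa\le\delta\qquad\text{and}\qquad\kappa\le(1+o(1))\sqrt{\frac h{2eL}}.
$$

*Proof.* By symmetry and scaling, it suffices to consider $\sigma=1$, $\mu>0$ and $F_\epsilon(X)<0$. Then $\mu<\delta$ by (7). Since $|F_\epsilon|\le1$, this proves the first bound. For the second bound we may likewise assume $\mu\ge\sqrt h/L$.

Let $h$ be small and put $T=\mu/(qL)$. Since $q\le h$, we have $T\ge\mu$ and $T\ge1/(\sqrt h\,L^2)$. Apply (6) with $\psi(t)=1/(\sqrt t+\epsilon)$, for which $\tilde\mu<0$:
$$
(1-1/L)\mu\le\mathbb E(X-T)_+\le\mathbb E\big[|X-\mu|\mathbf 1_{\{X>T\}}\big]\le\sqrt{\mathbb P(X>T)}.
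$$

Take $V=hL^2$. Since $b_kT^2\ge\beta^k/L^4$, the event $\{v<V\}$ forces $X_k\le T$ for every $k$ with $\beta^k\ge hL^6$. There are $(1+o(1))L/h$ such indices. Hence
$$
\mathbb P(v<V)\le\exp\big(-(1-o(1))\mu^2L/h\big).
$$
By (8) and $\mu<\delta$,
$$
-\mu F_\epsilon(X)\le\frac{\delta^2}{\sqrt h\,L}+\mu\exp\big(-(1-o(1))\mu^2L/h\big).
$$
The first term is $o(\sqrt{h/L})$. For the second, use $\sup_{x>0}xe^{-cx^2}=(2ec)^{-1/2}$. $\square$

## 4. A global descent inequality

**Proposition 6.** Let $\alpha\le\beta$. Let $X$ be a random vector in $\mathbb R^d$ with mean $g$ and $\mathbb E|X-g|^2\le s|g|^2$. If $\Delta(s)>0$, then
$$
g\cdot F_\epsilon(X)\ge\frac{\Delta(s)\,|g|^2}{\sqrt{1+s}\,|g|+\epsilon}. \tag{10}
$$
If every coordinate has variance at most $sg_i^2$ and $\delta^2s<1$, then (10) holds for all $\alpha<\sqrt\beta$ with $1-\delta\sqrt s$ in place of $\Delta(s)$.

*Proof.* The second assertion follows by summing the first inequality in (7) over the coordinates. It covers the case $d=1$.

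For $d\ge2$, rescale $X$ and $\epsilon$ so that $|g|=1$; the case $g=0$ is trivial. Let $\sigma_i^2$ be the coordinate variances, and put
$$
I=\{i:|g_i|\ge\delta\sigma_i\},\qquad s_1=\sum_{i\in I}\sigma_i^2,\qquad s_2=\sum_{i\notin I}\sigma_i^2.
$$
Then
$$
\sum_{i\in I}|g_i|(|g_i|-\delta\sigma_i)\ge\sum_{i=1}^d|g_i|(|g_i|-\delta\sigma_i)\ge1-\delta\sqrt s>0.
$$
In particular, $I$ is nonempty. By (7), its contribution to $g\cdot F_\epsilon(X)$ is at least $(1-\delta\sqrt s)/(\sqrt{1+s_1}+\epsilon)$.

There are at most $d-1$ other coordinates. Their total contribution is at least $-\kappa\sqrt{(d-1)s_2}$ by Lemma 5. It is also at least $-\delta^2s_2/(4\epsilon)$ by (7). Multiplying the first of these bounds by $\sqrt{1+s_1}$ and the second by $\epsilon$, we get
$$
(\sqrt{1+s_1}+\epsilon)\,g\cdot F_\epsilon(X)\ge1-\delta\sqrt s-\kappa\sqrt{(d-1)(1+s_1)s_2}-\frac{\delta^2s_2}4\ge\Delta(s).\qquad\square
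$$

## 5. Convergence of the algorithm

Let $H(x)=x^2/(1+x)$ for $x\ge0$. This function is convex and increasing, and
$$
\tfrac12\min\{x,x^2\}\le H(x)\le\min\{x,x^2\},\qquad H(cx)\le c^2H(x)\quad(c\ge1).
$$
The next proof uses the freezing method of [7, 8]. We bound the errors by the descent term itself, which removes any need to assume bounded iterates.

**Proposition 7.** Let $\alpha<\sqrt\beta$. Suppose $X(\theta,U)$ satisfies (1), and that for some $\rho,c>0$ and all $\theta$,
$$
\mathbb E|X(\theta,U)|^2\le\rho|\nabla R(\theta)|^2,\qquad\nabla R(\theta)\cdot f(\theta)\ge cH(|\nabla R(\theta)|),
$$
where $f(\theta)=F_\epsilon(X(\theta,U))$. Run Adam with arbitrary deterministic $Y_1,\dots,Y_N$, and with $Y_n=X(\theta_{n-1},U_n)$ for $n>N$, where the $U_n$ are independent copies of $U$. Then (3) holds. Almost surely, $\nabla R(\theta_n)\to0$ and $R(\theta_n)$ converges.

*Proof.* Let $r=\sqrt\beta$, and let $(\mathcal F_n)$ be the filtration of $(U_n)$. Put
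$$
g_n=\nabla R(\theta_{n-1}),\qquad S_T=\sum_{n\le T}\gamma_n\mathbb EH(|g_n|).
$$
Constants $C$ are deterministic and do not depend on any time index. By (1), $\nabla R$ is $\Lambda$-Lipschitz.

*Step 1: basic bounds.* For a sequence $x=(x_k)_{k\ge0}$ of vectors, define coordinatewise
$$
\mathcal A(x)=\frac{\sum a_kx_k}{\sqrt{\sum b_kx_k^2}+\epsilon}.
$$
Then
$$
|\mathcal A(x)|\le C,\qquad|\mathcal A(x)-\mathcal A(x')|\le C\sum_kr^k|x_k-x_k'| \tag{11}
$$
(compare [7, Lemma 3.1]). Indeed, by (5), each coordinate of the difference is at most $(|m-m'|+c_0|\sqrt v-\sqrt{v'}|)/\epsilon$ in absolute value, and $\sqrt v$ is a weighted $\ell^2$ norm.

Set $Y_n=0$ for $n\le0$. The bias corrections multiply each coordinate of $\mathcal A(Y_n,Y_{n-1},\dots)$ by a factor in $[\sqrt{1-\beta^n},(1-\alpha^n)^{-1}]$. Hence
$$
|u_n-\mathcal A(Y_n,Y_{n-1},\dots)|\le Cr^n,\qquad|u_n|\le C\min\Big\{1,\sum_kr^k|Y_{n-k}|\Big\}. \tag{12}
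$$
In particular, $|\theta_n|$, $|g_n|$ and $\mathbb E|Y_n|$ are all at most $Cn$.

By (12) and the properties of $H$, we have $|u_n|^2\le C\sum_kr^kH(|Y_{n-k}|)$. For $j>N$, the second-moment assumption gives $\mathbb E[H(|Y_j|)\mid\mathcal F_{j-1}]\le CH(|g_j|)$. Since the step sizes are nonincreasing, it follows that
$$
\sum_{n\le T}\gamma_n\mathbb E|u_n|^2\le C(1+S_T). \tag{13}
$$

*Step 2: freezing.* Let $\tau_n=\lceil4\log n/\log(1/r)\rceil$ and $n'=n-\tau_n$. Take $n$ large enough that $n'\ge\max\{N,n/2\}$. Put
$$
\hat g=\nabla R(\theta_{n'}),\qquad D_n=\sum_{n'<j\le n}\gamma_j|u_j|,\qquad e_n=\tau_n\gamma_{n'}.
$$
Then $e_n\to0$ and $D_n\le Ce_n$. Also $|\theta_j-\theta_{n'}|\le D_n$ for $n'\le j\le n$.

For $n'<j\le n$ let $\hat Y_j=X(\theta_{n'},U_j)$, and put $\hat u=\mathcal A(\hat Y_n,\dots,\hat Y_{n'+1},0,0,\dots)$. By (11),
$$
\big|\mathbb E[\hat u\mid\mathcal F_{n'}]-f(\theta_{n'})\big|\le Cr^{\tau_n}|\hat g|\le Cn^{-3}.
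$$
By (1), $\mathbb E[|Y_j-\hat Y_j|\mid\mathcal F_{j-1}]\le\Lambda|\theta_{j-1}-\theta_{n'}|$. So (11) and (12) give
$$
\mathbb E\big[|\hat g|\,|u_n-\hat u|\big]\le C\,\mathbb E[|\hat g|D_n]+Cn^{-2}.
$$
Consequently,
$$
\mathbb E[\hat g\cdot u_n]\ge c\,\mathbb EH(|\hat g|)-C\,\mathbb E[|\hat g|D_n]-Cn^{-2}.
$$

For large $n$ we have $C|\hat g|D_n\le\frac c2H(|\hat g|)+C'D_n^2$. This is Young's inequality when $|\hat g|\le1$, and it follows from $D_n\le Ce_n\to0$ when $|\hat g|>1$. We also have $H(|g_n|)\le4H(|\hat g|)+4\Lambda^2D_n^2$. Finally, the mean value theorem gives
$$
R(\theta_n)-R(\theta_{n-1})\le-\gamma_n\hat g\cdot u_n+\Lambda\gamma_nD_n|u_n|.
$$
Combining these estimates, for all large $n$,
$$
\mathbb ER(\theta_n)-\mathbb ER(\theta_{n-1})\le-\frac c8\gamma_n\mathbb EH(|g_n|)+C\gamma_n\mathbb E[D_n^2+D_n|u_n|]+Cn^{-2}. \tag{14}
$$

*Step 3: absorbing the errors.* When $e_n\le1$, Cauchy–Schwarz gives
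$$
D_n^2+D_n|u_n|\le2e_n\Big(|u_n|^2+\frac1{\tau_n}\sum_{n'<j\le n}|u_j|^2\Big).
$$
If $n'<j\le n$, then $\gamma_n\le\gamma_j$, $\tau_n\ge\tau_j$ and $n-j<\tau_{2j}$. So for fixed $j$, the sum of $1/\tau_n$ over these $n$ is at most $\tau_{2j}/\tau_j\le2$.

Sum (14) over $n_0<n\le T$ and use (13):
$$
\frac c8(S_T-S_{n_0})\le\mathbb ER(\theta_{n_0})-\inf R+C+C\Big(\sup_{n>n_0}e_n\Big)(1+S_T).
$$
Fix $n_0$ so large that the coefficient of $S_T$ on the right is at most $c/16$. Then $\sup_TS_T<\infty$, which proves (3).

*Step 4: almost sure convergence.* By Step 3 and (13), almost surely $\sum\gamma_n(H(|g_n|)+|u_n|^2)<\infty$. We also have $|g_{n+1}-g_n|\le C\gamma_n$ and $\sum\gamma_n=\infty$.

If $|g_n|\ge2x>0$, then $|g_j|\ge x$ on a block of indices that starts at $n$ and has total step size at least $x/C$. This block contributes at least $xH(x)/C$ to the series. So this can happen for only finitely many $n$, and $g_n\to0$.

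Finally, $|R(\theta_n)-R(\theta_{n-1})|\le C\gamma_n(|g_n|^2+|u_n|^2)$, which is now summable. $\square$

**Proof of Theorem 2.** Let $X(\theta,U)$ be the mini-batch gradient, where $U$ now denotes the whole batch. It satisfies (1), and its variance is at most $(B|\nabla R|^2+\sigma_0^2)/M$. Propositions 6 and 7 prove (ii), and they prove (i) when $\sigma_0=0$.

Now let $\sigma_0>0$, and put $\ell=\sigma_0^2/(Ms-B)$. Let $Z(\theta)$ be the projection of $X(\theta,\cdot)-\nabla R(\theta)$ onto the ball of radius $\sqrt s\,|\nabla R(\theta)|$ about zero in $L^2$. Define $\tilde X=\nabla R+Z$.

The projection multiplies the noise by a scalar, and it is 1-Lipschitz in both the point and the radius. So $\tilde X$ satisfies (1) and the hypothesis of Proposition 6. Moreover, $\tilde X=X$ wherever $|\nabla R|^2\ge\ell$.

Fix $N$. Run Adam with $X$ for $N$ steps and with $\tilde X$ afterwards, using the same samples as the original run. By Proposition 7, applied conditionally on the first $N$ steps, the gradients along this modified run tend to zero almost surely. On the event
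$$
\{|\nabla R(\theta_n)|^2\ge\ell\text{ for all }n\ge N\},
$$
the two runs coincide. This event is therefore null. Taking the union over $N$ proves (i). $\square$

**Proof of Theorem 1(a).** For $d=1$, $\delta^2s_-\to1-\eta$. For $d\ge2$, (4) and Lemma 5 give
$$
\delta^2s_-\to0,\qquad\kappa^2(d-1)\Gamma(s_-)\le(1+o(1))(1-\eta).
$$
In both cases $\Delta(s_-)\ge1-\sqrt{1-\eta}-o(1)>0$, so Theorem 2(i) applies. $\square$

## 6. Matching lower bounds

We first find gradient distributions for which Adam moves uphill. We then realize them by finite sums that satisfy (2) everywhere.

### 6.1 Extremal distributions

**Proposition 8.** Let $\beta$ be close enough to 1, depending only on $\eta$, and let $\alpha\le\beta$. For all $d$ and $M$ there is a random vector $\xi\in\mathbb R^d$, taking finitely many values with rational probabilities, with the following property. Its mean $g$ and the average $X$ of $M$ independent copies satisfy
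$$
\mathbb E|X-g|^2\le s_+|g|^2,\qquad g\cdot F_0(X)<0.
$$

*Proof.* We use rare large gradients, as in [2]. For $p,\zeta\in(0,1)$, let
$$
\xi^\circ=M\cdot\operatorname{Bernoulli}(p/M)-\zeta p.
$$
Its batch average is $X^\circ=N-\zeta p$, where $N\sim\operatorname{Bin}(M,p/M)$. This has mean $(1-\zeta)p$ and variance at most $p$, and $\mathbb P(N\ge1)\le p$.

Form $m$ and $v$ from copies $X_k^\circ=N_k-\zeta p$. For $K\ge1$, let $E=\{N_0=\dots=N_{K-1}=0\}$. Then $\mathbb P(E)\ge(1-p)^K$, and
$$
\frac m{\sqrt v}\le\sum_k\frac{a_k}{\sqrt{b_k}}\mathbf 1_{\{N_k\ge1\}}-\frac{(1-\alpha^K)\zeta p}{\sqrt v}\mathbf 1_E,\qquad\mathbb E[v\mid E]\le\zeta^2p^2+\beta^K(p+p^2).
$$
Jensen's inequality gives
$$
F_0(X^\circ)\le c_0p-(1-p)^K(1-\alpha^K)\Big(1+\frac{(1+p)\beta^K}{\zeta^2p}\Big)^{-1/2}. \tag{15}
$$
Choose $\zeta=1/L$ and $K=\lceil(L+4\log L)/h\rceil$, so that $\alpha^K\le\beta^K\le h/L^4$. Uniformly for $h/(3L)\le p\le h$, we obtain
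$$
F_0(X^\circ)\le2\sqrt h-(1-o(1))\exp\big(-(1+o(1))pL/h\big). \tag{16}
$$

*Case $d=1$.* Fix $\lambda$ with $\frac1{2(1+\eta)}<\lambda<\frac12$. Take a rational $p\sim\lambda h$, and let $\xi=\xi^\circ$. By (16), $F_0(X)\le2h^{1/2}-h^{\lambda+o(1)}<0$. The ratio of variance to squared mean is at most $1/(p(1-\zeta)^2)$, which is at most $s_+$ for small $h$.

*Case $d\ge2$.* Choose $s_1,s_2\ge0$ with $s_1+s_2=s_+$ and $(1+s_1)s_2=\Gamma(s_+)$. Take a rational $p\sim h/(2L)$. With $S$ an independent uniform sign, define the coordinates of $\xi$ by
$$
\xi^{(1)}=1+\sqrt{Ms_1}\,S,\qquad\xi^{(i)}=\sqrt{\frac{s_2}{(d-1)p}}\;\xi^\circ\quad(2\le i\le d).
$$
Then $|g|\ge1$ and $\mathbb E|X-g|^2\le s_+$.

By (16), $F_0(X^\circ)\le-e^{-1/2}+o(1)$. Since $F_0$ is scale invariant,
$$
\sum_{i\ge2}g_iF_0(X^{(i)})=(1-\zeta)\sqrt{(d-1)s_2p}\;F_0(X^\circ)\le-(1-o(1))\sqrt{s_2/Q}.
$$

For the first coordinate, $\mathbb Ev=1+s_1$ and $\mathbb E(X^{(1)})^4\le3(1+s_1)^2$. Since $\sum b_k^2\le h$, Chebyshev's inequality gives $\mathbb P(v<V)\le3hL^2$ for $V=(1-1/L)(1+s_1)$. By (4), $s_1=O(\sqrt{L/h})$. So (8) yields
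$$
F_0(X^{(1)})\le\frac{1+\delta\sqrt{s_1}}{\sqrt V}+3hL^2=\frac{1+o(1)}{\sqrt{1+s_1}}.
$$
Adding the two contributions and using (4),
$$
\sqrt{1+s_1}\;g\cdot F_0(X)\le1+o(1)-(1-o(1))\sqrt{\Gamma(s_+)/Q}\le1-\sqrt{1+\eta}+o(1)<0.\qquad\square
$$

For the default values $(\alpha,\beta)=(0.9,0.999)$, take $p=0.0003$, $\zeta=0.08$ and $K=13000$ in (15). This gives $F_0(X^\circ)<0.0096-0.0137<0$, with a ratio of variance to squared mean below $4000$. The construction below turns this into the divergent example stated after Theorem 2.

### 6.2 Realization by finite sums

The linear losses $\xi\cdot\theta$ have the required gradients, but their mean is not bounded below. The next lemma modifies them outside a cone without increasing the noise ratio.

**Lemma 9.** Let $g,z\in\mathbb R^d$ with $g\cdot z>0$. There are an open cone $\mathcal C=\{\theta:n_i\cdot\theta>0,\ 1\le i\le d\}$ containing $z$, and maps $R:\mathbb R^d\to\mathbb R$ and $\Phi:\mathbb R^d\to\mathbb R^d$ with bounded Lipschitz derivatives, such that:

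- $R$ is bounded below;
- $R(\theta)=g\cdot\theta$ and $\Phi(\theta)=\theta$ on $\mathcal C$;
- $\|D\Phi(\theta)\|\le|\nabla R(\theta)|/|g|$ for all $\theta$, in operator norm.

*Proof.* We may assume $|g|=1$. Choose a basis $n_1,\dots,n_d$ with $\sum n_i=g$ and $n_i\cdot z>0$. For example, add to $g/d$ the vertices of a small simplex in $g^\perp$ centered at zero.

Use coordinates $y=P\theta$, where $y_i=n_i\cdot\theta$, and write $\Phi(\theta)=P^{-1}\phi(y)$. With $k=\|P\|\|P^{-1}\|^2$, the third property holds at any point where
$$
k\|D\phi\|\le|\nabla_yR|. \tag{17}
$$

Let $A=\max\{1,4k\}$, and define
$$
w(t)=A(1-\cos t_+),\qquad\psi(t)=\int_0^t\min\{1,x_+\}\,\frac{(1+A\sin x)^2}{1+A^2/2}\,dx.
$$
The fraction in the integrand is periodic with mean one, so $\psi(t)-t$ is bounded on $[-2,\infty)$. Also $\psi'(t)=0$ for $t\le0$, and $0\le\psi'(t)\le(4/A)|1+A\sin t|$.

Choose smooth functions $\chi_0,\chi_1,\chi_2:\mathbb R\to[0,1]$ such that:

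- $\chi_0=0$ on $(-\infty,-2]$ and $\chi_0=1$ on $[-1,\infty)$;
- $\chi_1=0$ on $(-\infty,-3]$ and $\chi_1=1$ on $[-2,\infty)$;
- $\chi_2=1$ on $[-2,-1]$ and $\chi_2=0$ outside $(-3,0)$.

Put $\chi(y)=1-\prod_i\chi_0(y_i)$. Choose signs $\varsigma_i\in\{\pm1\}$ with $\varsigma_i\,n_i\cdot g\ge0$. For a constant $K>0$ to be fixed below, set
$$
R=\sum_i\int_0^{y_i}(\chi_1+K\varsigma_i\chi_2)(x)\,dx+\chi(y)\sum_iw(y_i),\qquad\phi_i(y)=y_i+\chi(y)(\psi(y_i)-y_i).
$$
The function $R$ is bounded below, and the second property holds. The derivatives of $\chi$ vanish unless $\min_iy_i\in[-2,-1]$, and in that region every $\psi(y_i)-y_i$ is bounded. Hence $R$ and $\phi$ have bounded Lipschitz derivatives.

We check the third property in three regions.

*Region $\min_iy_i\ge-1$.* Here $\chi=0$ and $\nabla\chi=0$. So $D\Phi=I$ and $\nabla_\theta R=g+K\sum_i\varsigma_i\chi_2(y_i)n_i$. Thus $|\nabla_\theta R|\ge g\cdot\nabla_\theta R\ge1$.

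*Region $\min_iy_i\le-2$.* Here $\chi=1$ and $\nabla\chi=0$, so $D\phi=\operatorname{diag}(\psi'(y_i))$. Whenever $\psi'(y_i)\ne0$, we have $\partial R/\partial y_i=1+A\sin y_i$. Thus $\|D\phi\|\le(4/A)|\nabla_yR|$, which gives (17).

*Region $-2<\min_iy_i<-1$.* For an index $i$ attaining the minimum, $|\partial R/\partial y_i|\ge K-C$. Also $\|D\phi\|\le C$. Here $C$ does not depend on $K$, so (17) holds once $K$ is large. $\square$

**Proof of Theorem 1(b) and (c).** Take $\xi$ from Proposition 8. After multiplying $\xi$ by any sufficiently large multiple of $\epsilon$, we have $g\cdot F_\epsilon(X)<0$. In case (b), choose any such scale. In case (c), choose the scale for which
$$
|g|^2=\frac{\sigma_0^2}{Ms_+-B}.
$$
This scale is large enough when $\sigma_0/\epsilon$ is large. In both cases $\mathbb E|\xi-g|^2\le Ms_+|g|^2$.

*The problem.* Apply Lemma 9 with $z=-F_\epsilon(X)$. Put $\lambda=\min\{1,B/(Ms_+)\}$, and define the sample loss
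$$
\ell(\theta,\xi)=R(\theta)+(\xi-g)\cdot\big(\lambda\Phi(\theta)+(1-\lambda)\theta\big).
$$
Since the probabilities are rational, this is a finite sum with mean $R$, and it satisfies (1). By Lemma 9 and convexity of the square,
$$
\mathbb E|\nabla\ell(\theta,\xi)-\nabla R(\theta)|^2\le Ms_+\big(\lambda|\nabla R(\theta)|^2+(1-\lambda)|g|^2\big).
$$
In case (b) the right side is at most $B|\nabla R(\theta)|^2$. In case (c) it equals $B|\nabla R(\theta)|^2+\sigma_0^2$. So the problem belongs to the required class. On $\mathcal C$ we have $\nabla\ell(\theta,\xi)=\xi$.

*The trajectory.* Let $X_n$ be the average of the samples $\xi$ in the $n$th batch. Let $\bar u_n$ be the Adam updates produced by the inputs $X_1,X_2,\dots$.

Extend $(X_n)$ to a two-sided i.i.d. sequence. By (11) and (12), $\bar u_n$ differs by $O(\beta^{n/2})$ from $\mathcal A(X_n,X_{n-1},\dots)$. The latter is a bounded stationary ergodic sequence with mean $-z$. By the ergodic theorem, $E_n=\sum_{j\le n}(\bar u_j+z)$ satisfies $E_n/n\to0$ almost surely.

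Put $t_n=\sum_{j\le n}\gamma_j$. Summation by parts gives
$$
\sum_{j\le n}\gamma_j(\bar u_j+z)=\gamma_nE_n+\sum_{j<n}(\gamma_j-\gamma_{j+1})E_j,\qquad t_n=\gamma_nn+\sum_{j<n}(\gamma_j-\gamma_{j+1})j.
$$
The coefficients are nonnegative and $t_n\to\infty$. Hence $W_n=-\sum_{j\le n}\gamma_j\bar u_j$ satisfies $W_n/t_n\to z$ almost surely.

In particular, $\inf_n n_i\cdot W_n>-\infty$ almost surely for each $i$. If $\theta_0$ is a large enough multiple of $z$, then with probability at least $1-\eta$ we have $\theta_0+W_n\in\mathcal C$ for all $n$. On this event, induction shows that the Adam iterates for $\ell$ are $\theta_n=\theta_0+W_n$. Therefore $\nabla R(\theta_n)=g$ for all $n$, and $R(\theta_n)/t_n\to g\cdot z>0$. $\square$

## 7. Further consequences and scope

**Limit points.** By Lemma 3, every zero $\theta$ of the Adam vector field satisfies
$$
|\partial_iR(\theta)|^2\le\frac{\beta_2^{-1/2}-1}{M}\operatorname{Var}G_i(\theta,U)\qquad(1\le i\le d).
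$$
Under the hypotheses of [8], this bound applies to every limit of Adam. It is of order $h^{1/2}$ in the gradient norm. The larger error in Theorem 1(c) for $d\ge2$ comes from trajectories that do not converge. Along them, coordinates with a weak signal move uphill at a speed of order one, while the informative coordinate is slowed by its own noise.

**The transition is global.** Directly from the definition,
$$
|F_\epsilon(X)-\mu/\epsilon|\le\frac{\mathbb E[|m|\sqrt v]}{\epsilon^2}\le\frac{\mathbb EX^2}{\epsilon^2}.
$$
Under strong growth, $R$ therefore decreases along the Adam vector field wherever $0<|\nabla R|<\epsilon/(1+B/M)$. So the local Lyapunov property studied in [8] needs no condition on the batch size. The boundary in Theorem 1 determines when this property extends to the whole space.

**Convex objectives.** If the stochastic gradient need not come from sample losses, convexity of $R$ does not move the boundary. In the proof of (b), take $R(\theta)=\varphi(g\cdot\theta)$ and $G(\theta,\xi)=\varphi'(g\cdot\theta)\xi$. Here $\varphi$ is smooth and convex, with $\varphi'=0$ on $(-\infty,-1]$ and $\varphi'=1$ on $[0,\infty)$.

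**Scope.** Theorem 1 is a worst-case statement over $\mathcal P(d,B,\sigma_0)$ with independent sampling, and its constants are sharp as $\beta_2\to1$. The extremal problem, including its number of summands, depends on the hyperparameters. The boundary does not depend on $\epsilon$, but our bound on the sum in (3) does. We do not determine the boundary for a fixed small number of summands, for random reshuffling, or for $\beta_1>\beta_2$.
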